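\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[enumerate]{nolistsep,label=(\alph*)}

\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\Sy}{\mathrm{S}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\IBr}{\mathrm{IBr}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\step}[2]{\medskip\noindent\textbf{#1:} \emph{#2}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Sharp criteria for all real genera and all primes]{On Dijkgraaf--Witten invariants of finite groups: sharp criteria for all real genera and all primes}
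\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schroeder and Tong-Viet showed that, for each positive integer $h$, a large value of $q_h(G)=|G|^{-1}\sum_{\chi\in\Irr(G)}\chi(1)^{2-2h}$ forces a finite group $G$ to be abelian, nilpotent, supersolvable or solvable. We find the exact thresholds for every real $h$. The extremal group for supersolvability changes at $h=1/2$. More generally, for every prime $p$ and every real $h$, we find the exact thresholds for $p$-solvability, $p$-supersolvability and the normality of a Sylow $p$-subgroup. We also obtain the optimal form of their criterion for Brauer characters. Finally, we settle a question from their paper: for $h>0$, the inequality $q_h(G)\le q_h(N)q_h(G/N)$ holds for all $N\trianglelefteq G$ exactly when $h$ is an integer.
\end{abstract}

\maketitle

\section{Introduction}

A finite group whose character degrees are small on average has a restricted structure. For a finite group $G$ and a real number $h$, one such average is
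\[
q_h(G)=\frac1{|G|}\sum_{\chi\in\Irr(G)}\chi(1)^{2-2h}.
\]
When $h$ is a positive integer, this is the rescaled Dijkgraaf--Witten invariant of a closed orientable surface of genus $h$. The number $q_1(G)$ is the commuting probability $d(G)=k(G)/|G|$, and $q_{1/2}(G)$ is the character degree sum divided by $|G|$. Extending theorems of Gustafson, Lescot, Barry--MacHale--N\'{\i}~Sh\'e and Dixon on $d(G)$, Schroeder and Tong-Viet \cite[Theorem~1.1]{ST} proved for positive integers $h$ that $G$ is abelian, nilpotent, supersolvable or solvable once $q_h(G)$ exceeds the value of $q_h$ at $\mathrm D_8$, $\Sy_3$, $\A_4$ or $\A_5$, respectively. They remark that their proofs allow non-integral exponents. Those proofs depend on the inequality $q_h(G)\le d(G)$, which requires $h\ge1$.

We extend this theorem to all real $h$ and refine it prime by prime. To treat all $h$ together, put
\[
\mu_h(G)=q_h(G)^{-1/(2h)}\quad(h\ne0),\qquad \mu_0(G)=\prod_{\chi\in\Irr(G)}\chi(1)^{\chi(1)^2/|G|}.
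\]
For $h>0$, the condition $\mu_h(G)<\mu_h(E)$ is the same as $q_h(G)>q_h(E)$. For a finite set $\mathcal E$ of groups, let $\mu_h(\mathcal E)=\min_{E\in\mathcal E}\mu_h(E)$. In Theorems \ref{t:main}--\ref{t:brauer}, each bound is attained by a group that fails the conclusion. So each is best possible for every $h$ and $p$ in its range.

\begin{theorem}\label{t:main}
Let $G$ be a finite group and $h$ a real number.
\begin{enumerate}
\item If $\mu_h(G)<\mu_h(\mathrm D_8)$, then $G$ is abelian.
\item If $\mu_h(G)<\mu_h(\Sy_3)$, then $G$ is nilpotent.
\item If $h\ge1/2$ and $\mu_h(G)<\mu_h(\A_4)$, or if $h\le1/2$ and $\mu_h(G)<\mu_h(\SL_2(3))$, then $G$ is supersolvable.
\item If $\mu_h(G)<\mu_h(\A_5)$, then $G$ is solvable.
\end{enumerate}
\end{theorem}

We have $\mu_h(\SL_2(3))<\mu_h(\A_4)$ for all $h<1/2$. Thus \cite[Theorem~1.1]{ST} stays true as stated for a real $h>0$ precisely when $h\ge1/2$.

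Parts (c) and (d) follow from the next two theorems, which are our main results. For a prime $p\ge5$, let $L_p=\PSL_2(p)$. Let $\cL_p$ consist of $\PSL_2(p)$, $\SL_2(p)$ and, if $p$ is a Fermat prime, $\SL_2(p-1)$. Put $L_2=L_3=\A_5$ and $\cL_2=\cL_3=\cL_5$.

\begin{theorem}\label{t:psol}
Let $G$ be a finite group, $p$ a prime and $h$ a real number.
\begin{enumerate}
\item If $\mu_h(G)<\mu_h(\cL_p)$, then $G$ is $p$-solvable.
\item If $G$ is not $p$-solvable, then $\mu_h(G)=\mu_h(\cL_p)$ if and only if $G=E\,\mathbf Z(G)$ for a subgroup $E\in\cL_p$ with $\mu_h(E)=\mu_h(\cL_p)$.
\item If $h\ge1/2$ or $p\le5$, then $\mu_h(\cL_p)=\mu_h(L_p)$.
\end{enumerate}
In particular, if $p\ge5$, $h\ge1/2$ and $q_h(G)>q_h(\PSL_2(p))$, then $G$ is $p$-solvable.
\end{theorem}

For $e>1$ prime to $p$, let $F(p,e)$ be the Frobenius group $\F_{p^f}\rtimes C_e$, where $f$ is the order of $p$ modulo $e$. Put
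\[
\cS_2=\{\A_4,\ \SL_2(3)\},\qquad \cS_3=\{F(3,4),\ 3^{1+2}\rtimes C_4\}.
\]
Here $C_4$ acts faithfully on the extraspecial group of order $27$ and exponent $3$, and centralizes its center. For $p\ge5$, let $e_p$ be the least divisor of $p^2-1$ that does not divide $p-1$, and let $B_p=\F_p^2\rtimes\Sy_3$ with irreducible action. Let $\cS_p$ consist of $F(p,e_p)$, $B_p$ and, if $p\equiv\pm2\pmod5$, $F(p,5)$.

\begin{theorem}\label{t:psuper}
Let $G$ be a finite group, $p$ a prime and $h$ a real number. If $\mu_h(G)<\mu_h(\cS_p)$, then $G$ is $p$-supersolvable.
\end{theorem}

For positive integers $h$, \cite[Theorem~1.2]{ST} gives a normal Sylow $p$-subgroup when $q_h(G)>(1+p^{1-2h})/(p+1)$. To state the exact bound, let $Q>1$ be the least prime power with $Q\equiv1\pmod p$, and let $\Gamma_p$ be the Frobenius group $\F_Q\rtimes C_p$. For a Fermat prime $p\ge3$, let $\Delta_p$ be a Sylow $2$-subgroup of $\mathrm{PGU}_3(p-1)$ extended by a subgroup of order $p$ of its normalizer. Let $\cC_p$ consist of $\Gamma_p$, the members of $\cL_p$, and $\Delta_p$ when it is defined.

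\begin{theorem}\label{t:closed}
Let $G$ be a finite group, $p$ a prime and $h$ a real number. If $\mu_h(G)<\mu_h(\cC_p)$, then $G$ has a normal Sylow $p$-subgroup. For $h\ge1/2$, the hypothesis is equivalent to
\[
q_h(G)>\max\Big\{\frac1Q+\Big(1-\frac1Q\Big)\frac1{p^{2h}},\ q_h(L_p)\Big\}.
\]
\end{theorem}

This bound agrees with that of \cite{ST} when $p+1$ is a prime power, and it is strictly smaller for all other primes.

Next, let $q_{h,p'}(G)=|G|_{p'}^{-1}\sum_{\varphi\in\IBr(G)}\varphi(1)^{2-2h}$. For odd $p$, \cite[Theorem~1.3]{ST} deduces $p$-solvability from $q_{h,p'}(G)>(p-1)^{-3/2}+4^{1-h}(p-1)^{-1}$. Its authors suspected that this is not optimal for $h>1$.

\begin{theorem}\label{t:brauer}
Let $G$ be a finite group, $p$ any prime and $h\ge1$ a real number. If $q_{h,p'}(G)>q_{h,p'}(L_p)$, then $G$ is $p$-solvable.
\end{theorem}

For $p\ge5$ this bound is $2(1+3^{2-2h}+5^{2-2h}+\dots+p^{2-2h})/(p^2-1)$, which has order $p^{-2}$ when $h\ge2$. Our last theorem answers a question left open in the introduction of~\cite{ST}. The case $h=1$ is due to Nagao and Gallagher; see \cite{Ga}.

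\begin{theorem}\label{t:mult}
Let $h>0$ be real. Then $q_h(G)\le q_h(N)q_h(G/N)$ for all finite groups $G$ and all $N\trianglelefteq G$ if and only if $h$ is an integer.
\end{theorem}

\begin{remark}
The values $h=1$ and $h=1/2$ have their own literature, and we claim no novelty at these two points. Mar\'oti and Nguyen \cite{MN} discuss the criteria of Theorem~\ref{t:main} at $h=1/2$, and they prove that $d(G)\ge3/p^2$ implies $p$-solvability. For sharp $p$-solvability bounds, see Qian \cite{Qi} at $h=1$ and Pan and Li \cite{PL} at $h=1/2$. For $p$-closure and $p$-nilpotency at $h=1$, see \cite{DPM,GR}. The case $h=1$, $p\ge5$ of Theorem~\ref{t:brauer} is due to Schroeder \cite{Sc}, who also gives bounds for $p=2,3$.
\end{remark}

\begin{remark}
The exact threshold for $p$-nilpotency also follows. For $p=2$ this property is the same as $2$-supersolvability. For odd $p$, a group that is not $p$-nilpotent has $|G'|\ge p$, so the threshold is $\mu_h(\mathrm D_{2p})$ by Lemmas \ref{l:means}(b) and \ref{l:couple}(b).
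\end{remark}

Our method is to compare whole distributions of character degrees. Theorem~\ref{t:mult} shows that, for non-integral $h$, one cannot simply pass to quotients. Section~\ref{s:prelim} contains the comparison lemmas. Theorems \ref{t:main}--\ref{t:psuper} are proved in Section~\ref{s:main}, and the remaining three theorems in Sections \ref{s:closed}--\ref{s:mult}. The classification of finite simple groups is used in Lemmas \ref{l:simple} and \ref{l:brauer}.

\medskip\noindent\textbf{Notation.} All groups are finite. We write $k(G)$ and $k_{p'}(G)$ for the numbers of conjugacy classes and of $p$-regular classes, and $\PP$ and $\EE$ for probability and expectation. We use \cite{Is,Ka} for Clifford theory and projective representations, and \cite{At} for data on simple groups.

\section{Preliminaries}\label{s:prelim}

Choose $\chi\in\Irr(G)$ with the Plancherel probability $\chi(1)^2/|G|$, and put $X_G=\chi(1)$. Then $q_h(G)=\EE X_G^{-2h}$. The function $f_h(x)=\int_1^xt^{-2h-1}\,dt$ is strictly increasing. For a random variable $X\ge1$ with finitely many values, define $\mu_h(X)$ by
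\begin{equation}\label{e:mean}
f_h(\mu_h(X))=\EE f_h(X)=\int_1^\infty\PP(X>t)\,t^{-2h-1}\,dt.
\end{equation}
This is the power mean of exponent $-2h$, and $\mu_h(X_G)=\mu_h(G)$. Write $X\preceq Y$ if $\PP(Y\le t)\le\PP(X\le t)$ for all $t$. In this relation we abbreviate $X_G$ to $G$. The power mean inequality and \eqref{e:mean} give the following facts, which we use freely.

\begin{lemma}\label{l:means}
Let $X$ and $Y$ be as above.
\begin{enumerate}
\item $\mu_h(X)$ lies between the extreme values of $X$ and decreases with $h$. Both statements are strict unless $X$ is constant.
\item If $X\preceq Y$, then $\mu_h(X)\le\mu_h(Y)$, with equality only if the distributions agree.
\item If $X$ is a mixture, with positive weights, of variables $X_i$ with $\mu_h(X_i)\ge c$, then $\mu_h(X)\ge c$. Equality requires $\mu_h(X_i)=c$ for all $i$.
\end{enumerate}
\end{lemma}

For $H\le G$ we use the standard coupling of Plancherel measures, in which the pair $(\chi,\theta)\in\Irr(G)\times\Irr(H)$ has probability $\chi(1)\theta(1)[\chi_H,\theta]/|G|$. Both marginals are Plancherel measures, by Frobenius reciprocity. Let $X_\theta$ denote $\chi(1)$ conditioned on $\theta$, so that $X_G$ is a mixture of the $X_\theta$. Part (a) below strengthens \cite[Lemma~2.2]{ST}.

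\begin{lemma}\label{l:couple}
Let $H\le G$ and $N\trianglelefteq G$.
\begin{enumerate}
\item $H\preceq G$. Moreover, $\mu_h(H)=\mu_h(G)$ if and only if every $\chi\in\Irr(G)$ restricts irreducibly to $H$.
\item The event $N\le\ker\chi$ has probability $1/|N|$, and on this event $X_G$ is distributed as $X_{G/N}$. In particular, $\PP(X_G=1)=1/|G'|$.
\item Let $\theta\in\Irr(N)$ have stabilizer $T\le G/N$, of index $j$. Then $X_\theta$ takes the values $j\theta(1)e$ with probabilities $e^2/|T|$, where $e$ runs over the degrees of the irreducible projective representations of $T$ with a certain factor set. There are at most $k(T)$ of these, and
\[
\mu_h(X_\theta)\ge j\,\theta(1)\,d(T)^{-1/2}\qquad\text{for }h\le1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $\theta(1)\le\chi(1)$ in the coupling, and (b) is immediate. By Clifford theory, the characters over $\theta$ in (c) correspond to the stated projective representations, with $[\chi_N,\theta]=e$ and $\chi(1)=j\theta(1)e$. This gives the distribution. Their number is at most $k(T)$ by \cite{Ga}. Hence $\EE X_\theta^{-2}\le d(T)/(j\theta(1))^2$, and Lemma~\ref{l:means}(a) applies.
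\end{proof}

Given a prime $p\ge5$, call a simple group \emph{small} if it is isomorphic to $\PSL_2(q)$ with $q\in\{p-1,p,p+1\}$. The next proof follows the plan of \cite[Lemmas 10 and 11]{MN}, with sharper estimates.

\begin{lemma}\label{l:simple}
Let $S$ be a nonabelian simple group and $p\ge5$ a prime divisor of $|S|$. If $S$ is not small, then $|S|\ge p^3$ and $|S|\ge2p(p+1)(k(S)-1)$.
\end{lemma}

\begin{proof}
Guralnick and Robinson \cite{GR} proved that $k(S)\le|S|^{1/2}$. So both claims hold if
\begin{equation}\label{e:big}
|S|\ge4p^2(p+1)^2.
\end{equation}
This covers $\A_n$ for $n\ge8$, the Tits group, and the sporadic groups other than $\mathrm M_{11}$ and $\mathrm J_1$. The groups $\A_7$, $\mathrm M_{11}$, $\mathrm J_1$ have orders $2520$, $7920$, $175560$ and class numbers $9$, $10$, $15$, and they satisfy the lemma. Inequality \eqref{e:big} also holds for ${}^2G_2(q)$ with $q\ge27$, where $p<2q$, and for ${}^2F_4(q)$ with $q\ge8$, where $p<q^4$. For ${}^2B_2(q)$ we have $p<2q$, $k(S)=q+3$ and $|S|\ge8q^2(q+2)$, which suffices.

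Let $S$ be any other group of Lie type over $\F_q$. Let $r$ and $D$ be the rank and dimension of the ambient algebraic group, and let $z\le q+1$ be the order of the center of the finite simply connected group. The order formulas give $|S|>q^D/(2z)$ and $p<2q^r$. Thus \eqref{e:big} holds if $q^{D-4r}\ge128z$. As $G_2(2)'\cong\PSU_3(3)$, only the types $A_1$, $A_2$, $A_3$, $B_2$ remain.

In type $A_3$ with $q\ge3$, we have $p<2q^2$ and $q^7\ge128z$, which gives \eqref{e:big}. For $q=2$ the groups are $\A_8$ and $\mathrm{PSp}_4(3)$. For $\mathrm{PSp}_4(q)$ with $q\ge3$, the bound $p\le(q^2+1)/\gcd(2,q-1)$ gives \eqref{e:big}.

For $\PSL_3(q)$ and $\PSU_3(q)$ with $q\ge3$, put $c=q^2+q+1$. Then $p\le c/z$, and $k(S)\le c+1$ by \cite{SF}. Both claims follow from
\[
|S|\ge q^3(q-1)(q^2-1)c/z\ge2c^2(c+1)/z.
\]

Finally, let $S=\PSL_2(q)$. If $q$ is odd, then $p\le(q+1)/2$, $q\ge9$ and $k(S)-1=(q+3)/2$. Both claims follow from $(q+3)^2\le2q(q-1)$. If $q$ is even, they follow from $p\le(q+1)/3$ and $k(S)-1=q$.
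\end{proof}

We now compare the small groups with each other. Let $p\equiv\epsilon\pmod4$ with $\epsilon=\pm1$. The character degrees, with multiplicities in brackets, are as follows.
\begin{align*}
\PSL_2(p):&\quad 1,\quad \tfrac{p+\epsilon}2\ [2],\quad p-1\ [\tfrac{p-2+\epsilon}4],\quad p,\quad p+1\ [\tfrac{p-4-\epsilon}4];\\
\SL_2(p),\text{ faithful}:&\quad \tfrac{p-\epsilon}2\ [2],\quad p-1\ [\tfrac{p-\epsilon}4],\quad p+1\ [\tfrac{p-2+\epsilon}4];\\
\SL_2(q),\ q\text{ even}:&\quad 1,\quad q-1\ [\tfrac q2],\quad q,\quad q+1\ [\tfrac q2-1].
\end{align*}
We use the rules of Descartes and Laguerre \cite{Ja} for a function $\sum c_ia_i^u$ with $a_1>a_2>\dots>0$. Counted with multiplicity, its real zeros are at most as many as the sign changes of $(c_i)$. Its zeros in $(1,\infty)$ are at most as many as the sign changes of the partial sums of $(c_ia_i)$.

\begin{lemma}\label{l:sl2}
Let $p\ge5$ be a prime and $L=\PSL_2(p)$.
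\begin{enumerate}
\item $\mu_h(L)<p+1$ for all $h$, and $\mu_h(L)<p-1$ for $h\ge1$.
\item $\mu_h(\SL_2(p))<\mu_h(L)$ if and only if $p\equiv3\pmod4$ and $h<1/2$.
\item If $p$ is a Mersenne prime, then $\mu_h(\SL_2(p+1))>\mu_h(L)$ for all $h$.
\item If $p$ is a Fermat prime, then $\mu_h(\SL_2(p-1))\ge\mu_h(L)$ for $h\ge1/2$.
\item If $p\ge7$, then $\mu_h(\cL_p)>\mu_h(\A_5)$ for all $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) All degrees are at most $p+1$, and $d(L)=(p+5)/(p(p^2-1))>(p-1)^{-2}$.

(b) Put $u=2-2h$ and $n=(p-1)/2$. By \eqref{e:mean}, $\mu_h(\SL_2(p))-\mu_h(L)$ has the sign of $R(u)/(2-u)$, read as a limit at $u=2$, where
\[
R(u)=1+p^u-(p+\epsilon)^u+2\epsilon\big((n+1)^u-n^u\big).
\]
Note that $R(2)=0$. If $\epsilon=-1$, then also $R(1)=0$, and the coefficients have two sign changes. So these are the only zeros, both are simple, and $R(u)/(2-u)<0$ exactly when $u>1$.

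Let $\epsilon=1$. For $0\le u\le1$ we have $(p+1)^u\le1+p^u$, so $R(u)\ge0$. For $u<0$ we have $R(u)>1-2(n^u-n^{2u})>0$. The partial sums in Laguerre's rule are $-(p+1),-1,p,1,2$. So $2$ is the only zero in $(1,\infty)$, and it is simple. Hence $R(u)/(2-u)\ge0$ for all $u$.

(c) The group $S=\SL_2(p+1)$ is larger than $L$, and its nontrivial degrees are at least $p$. Also $\PP(X_S\le p)<1/2<\PP(X_L\le p)$. So $L\preceq S$, and the distributions differ.

(d) Let $S=\SL_2(p-1)$. We may assume $p\ge17$. With $x_+=\max(x,0)$, put
\[
g(y)=\EE(X_L^{-1}-y)_+-\EE(X_S^{-1}-y)_+.
\]
For $0\le y\le1/(p+1)$,
\[
g(y)=\frac{p^2+p+2}{p(p^2-1)}-\frac{p-1}{p(p-2)}=\frac{p-5}{p(p^2-1)(p-2)}>0.
\]
Since $|L|<|S|$, we have $g(y)\ge0$ for $y\ge1/(p-2)$. The degrees $(p+1)/2$ of $L$ and $p-2$ of $S$ give
\[
g\Big(\frac1{p-1}\Big)\ge\frac{p-3}{p(p-1)^2}-\frac1{2p(p-1)}>0.
\]
Now $g$ is linear on $[\frac1{p-1},\frac1{p-2}]$. It is concave on $[\frac1{p+1},\frac1{p-1}]$ because $\PP(X_S=p)>\PP(X_L=p)$. Hence $g\ge0$. Finally, $q_h(L)-q_h(S)$ equals $g(0)$ if $h=1/2$, and it equals $2h(2h-1)\int_0^1g(y)y^{2h-2}\,dy$ if $h>1/2$.

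(e) Each $E\in\cL_p$ is perfect of order greater than $60$, has no degree $2$, and satisfies $\PP(X_E\le4)\le51/336<19/60$. So $\A_5\preceq E$, and the distributions differ.
\end{proof}

\section{Solvability and supersolvability criteria}\label{s:main}

\begin{proof}[Proof of Theorem \ref{t:psol}]
Part (c) follows from Lemma~\ref{l:sl2}(b) and (d). By Burnside's theorem, a nonsolvable group fails to be $r$-solvable for some prime $r\ge5$. So by Lemma~\ref{l:sl2}(e) it suffices to prove (a) and (b) for $p\ge5$. Put $L=\PSL_2(p)$ and $n=(p-1)/2$.

Suppose first that $G$ is not $p$-solvable but all its proper subgroups are. A proper normal subgroup then has no proper supplement, so $N=\Phi(G)$ is the unique maximal normal subgroup. Thus $G$ is perfect, and $S=G/N$ is nonabelian simple of order divisible by $p$. Feit and Thompson \cite{FT} proved that a complex linear group of degree less than $n$ has a normal Sylow $p$-subgroup. Hence every nontrivial $\chi\in\Irr(G)$ has degree at least $n$. Let $\theta\in\Irr(N)$, and use the notation of Lemma~\ref{l:couple}(c).

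\step{Claim 1}{If $\theta$ is not $G$-invariant, then $\mu_h(X_\theta)>\mu_h(L)$.}

Since $S$ embeds in $\Sy_j$, we have $X_\theta\ge j\ge p$. By Lemma~\ref{l:sl2}(a), we may assume $j=p$ and $h\le1$. Then $T$ is maximal in $S$. It is nonabelian, because a group with an abelian maximal subgroup is solvable. So $d(T)\le5/8$, and $\mu_h(X_\theta)\ge p\sqrt{8/5}>p+1$.

\step{Claim 2}{If $\theta$ is invariant and $S$ is not small, then $\mu_h(X_\theta)>\mu_h(L)$.}

As $k(S)\ge5$, Lemma~\ref{l:simple} gives $d(S)\le5/(8p(p+1))<(p+1)^{-2}$. This settles the case $h\le1$. Let $s=2h-2\ge0$. At most $k(S)$ characters lie over $\theta$, and all but at most one have degree at least $n$. By Lemma~\ref{l:simple},
\[
\EE X_\theta^{-2h}\le\frac{1+(k(S)-1)n^{-s}}{|S|}<\frac{1+n^{1-s}}{2|L|}.
\]
On the other hand, $|L|\,q_h(L)\ge1+\frac{p+3}2(p+1)^{-s}$. We have $n^{1-s}\le1$ if $s\ge1$, and $n^{1-s}\le(p+1)^{1-s}$ if $s\le1$. In both cases $\EE X_\theta^{-2h}<q_h(L)$.

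\step{Claim 3}{If $\theta$ is invariant and nonlinear and $S$ is small, then $\mu_h(X_\theta)>\mu_h(\cL_p)$.}

The lists of degrees give $d(S)\le4/(p+1)^2$, so $\mu_h(X_\theta)\ge p+1$ for $h\le1$. Let $h\ge1$. If $\theta$ extends to $G$, then $X_\theta$ is distributed as $\theta(1)X_S$, and $\mu_h(S)\ge\mu_h(\cL_p)$ by Lemma~\ref{l:sl2}(c). Otherwise $S$ has a nontrivial Schur multiplier. Then $S\cong L$, and the numbers $e$ are the faithful degrees of $\SL_2(p)$. So $X_\theta\ge2n=p-1>\mu_h(L)$.

\medskip
If $S$ is not small, the claims give $\mu_h(G)>\mu_h(\cL_p)$. If $S$ is small, they cover every $\theta$ that is nontrivial on $K=[N,G]$. On the remaining event, $X_G$ is distributed as $X_{G/K}$. The group $G/K$ is a perfect central extension of $S$, so it lies in $\cL_p$ or is $\SL_2(p+1)$. By Lemmas \ref{l:means}(c) and \ref{l:sl2}(c), $\mu_h(G)\ge\mu_h(\cL_p)$, and equality forces $K=1$ and $G\in\cL_p$.

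Now let $G$ be any group that is not $p$-solvable, and let $E$ be a minimal non-$p$-solvable subgroup. Then $\mu_h(G)\ge\mu_h(E)\ge\mu_h(\cL_p)$, which proves (a).

If equality holds, then $E\in\cL_p$ and every $\chi\in\Irr(G)$ restricts irreducibly to $E$. Moreover $X_G$ and $X_E$ have the same distribution, so $|G'|=|E|$ and $G'=E$. Thus $G$ fixes every irreducible character of $E$, and hence every class of $E$. An outer automorphism of $\PSL_2(p)$ or $\SL_2(p)$ swaps the two classes of elements of order $p$, and a nontrivial field automorphism of $\SL_2(p-1)$ changes some trace. Therefore $G=E\,\mathbf C_G(E)$. By Schur's lemma, $\mathbf C_G(E)$ acts by scalars in every irreducible representation of $G$, so it is central. The converse in (b) follows from Lemma~\ref{l:couple}(a).
\end{proof}

For the next proof we record some distributions, all given by Lemma~\ref{l:couple}(c). The variable $X_{F(p,e)}$ is $1$ with probability $p^{-f}$, and is $e$ otherwise. Next,
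\[
p^2q_h(B_p)=\tfrac13+\tfrac23\,4^{-h}+3(p-1)9^{-h}+(p-1)(p-2)36^{-h},
\]
where the four terms correspond to the degrees $1,2,3,6$. For $p\le3$, the first member of $\cS_p$ is $F(p,p+1)$. Call the second $\widetilde F_p$. Its distribution is the mixture of $X_{F(p,p+1)}$, with weight $1/p$, and the constant $p$.

\begin{proof}[Proof of Theorem \ref{t:psuper}]
Suppose that $G$ is not $p$-supersolvable. We show that $\mu_h(G)\ge\mu_h(\cS_p)$.

\step{Claim 1}{We may assume that $G$ is $p$-solvable.}

Otherwise, by Theorem~\ref{t:psol}, it is enough to treat $G\in\cL_p$, with $G=\A_5$ if $p\le5$. If $p\in\{2,5,11\}$, then $F(p,3)\preceq G$. If $p\ge13$, all nontrivial degrees of $G$ are at least $6$, and $B_p\preceq G$.

For $p\in\{3,7\}$, put $\delta(t)=\PP(X_{F(p,4)}\le t)-\PP(X_G\le t)$. Then $\delta\ge0$ outside $[3,4)$. On $[2,3)$, $[3,4)$, $[4,5)$ it is at least $a$, $-b$, $c$ respectively, where
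\[
(a,b,c)=\tfrac1{180}(17,37,75)\ \text{ if }p=3,\qquad (a,b,c)=\tfrac1{1176}(17,109,997)\ \text{ if }p=7.
\]
Let $I_i=\int_i^{i+1}t^{-2h-1}\,dt$. If $h\le-1/2$, then $I_3\le I_4$. Otherwise the integrand is log-convex, and $I_3^2\le I_2I_4$. Since $b\le c$ and $b^2\le4ac$, we get $aI_2-bI_3+cI_4\ge0$ in both cases. By \eqref{e:mean}, $\mu_h(G)\ge\mu_h(F(p,4))$. This proves the claim.

\medskip
Now $G$ has a noncyclic chief factor $K/K_0$ of $p$-power order. By the Frattini argument, the normalizer of a Sylow $p$-subgroup of $K$ acts irreducibly on $K/K_0$. Replacing $G$ by this normalizer, we may assume that some normal $p$-subgroup $P$ contains a noncyclic $G$-chief factor. Choose $P$ minimal.

Let $M$ be the product of all normal subgroups of $G$ that are properly contained in $P$. All $G$-chief factors of $M$ are cyclic, so $V=P/M$ is a chief factor of order $p^f$ with $f\ge2$. Its dual $\widehat V=\Irr(V)$ is the unique minimal submodule of $\Irr(P/P')$, and all other composition factors of that module are cyclic.

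\step{Claim 2}{Let $1\ne\lambda\in\Irr(P/P')$ have an orbit of size $j$. Then $j\ge3$, and $j\ge4$ if $p=3$. If $j<p$, then $\lambda\in\widehat V$.}

The submodule $W$ generated by $\lambda$ contains $\widehat V$, and $G$ acts on $W$ through a subgroup of $\Sy_j$. Subgroups of $\Sy_2$, and subgroups of $\Sy_3$ when $p=3$, have only one-dimensional irreducible modules over $\F_p$. This gives the lower bounds. If $j<p$, Maschke's theorem gives $\Omega_1(W)=\widehat V$. The module $\Omega_2(W)/\Omega_1(W)$ embeds in $\widehat V$, and it is trivial because $\widehat V$ occurs only once as a composition factor. So $W=\widehat V$.

\step{Claim 3}{The theorem holds if $p\le3$.}

If every $\chi\in\Irr(G)$ that is nontrivial on $P$ has degree greater than $p$, then $F(p,p+1)\preceq G$. Otherwise, let $\chi$ be any such character of degree at most $p$. By Claim~2, $\theta=\chi_P$ is irreducible of degree $p$. So $P/\ker\theta$ has an abelian subgroup of index $p$. This subgroup is not unique, since no subgroup of index $p$ in $P$ is normal in $G$. Hence the center of $P/\ker\theta$ has index $p^2$. Its preimage is normal in $G$, and so it equals $M$.

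Thus $\theta$ is a nonlinear character of $P/[P,M]$. This group has a central subgroup of index $p^2$, so its derived subgroup has order $p$. By the coupling, all these $\chi$ together have probability at most $1-1/p$. Since $|P|\ge p^3$,
\[
\PP(X_G<p)\le p^{-3},\qquad \PP(X_G\le p)\le p^{-3}+1-1/p.
\]
Therefore $\widetilde F_p\preceq G$, and the claim follows.

\medskip
Let $p\ge5$. By Claim~2, the characters that are nontrivial on $P$ have degree at least $3$, and those that are nontrivial on $M$ have degree at least $p$. If $p\equiv2\pmod3$, then $e_p=3$ and $F(p,3)\preceq G$. So let $p\equiv1\pmod3$. Since $\mu_h(B_p)<6<p$, Lemma~\ref{l:means}(c) lets us assume that $M=1$.

Let $H=G/\mathbf C_G(V)$, which acts faithfully on each nontrivial orbit in $\widehat V$. Choose $\lambda\in\widehat V$ uniformly. If $\lambda\ne1$, let $Y$ be the size of its orbit. If $\lambda=1$, let $Y$ be $1$ with probability $1/|H'|$, and $2$ otherwise. Then $Y\preceq G$ by Lemma~\ref{l:couple}. For $k\in\{4,5\}$, let $Y_k$ take the values $1,2,k,2k$ with probabilities
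\[
\frac1{2p^2},\qquad\frac1{2p^2},\qquad\frac{k(p-1)}{p^2},\qquad\frac{(p-1)(p+1-k)}{p^2}.
\]

\step{Claim 4}{Either $E\preceq Y$ for some $E\in\cS_p$, or $Y_k\preceq Y$ for some $k\in\{4,5\}$.}

If $H$ is abelian, it is cyclic of some order $e$, and $Y$ is distributed as $X_{F(p,e)}$. If $f=2$, then $e\ge e_p$ and $F(p,e_p)\preceq Y$. If $f\ge3$, then either $e=5$ and $p\equiv\pm2\pmod5$, or $e\ge7$ and $B_p\preceq Y$. If $H\cong\Sy_3$, then $Y$ is distributed as $X_{B_p}$. So assume that $H$ is nonabelian and that all nontrivial orbits have size at least $4$.

Suppose that some orbit has size $k\in\{4,5\}$. Then $H$ is $2$-transitive on it or is dihedral of order $2k$. In the first case $\widehat V$ is the deleted permutation module, of dimension $k-1$. The only core-free subgroups of index at most $5$ are the $k$ point stabilizers, and each fixes one line. So $\PP(Y\le2)\le p^{-3}$ and $\PP(Y\le5)<4/p^2$, whence $B_p\preceq Y$. In the second case, a nontrivial $\lambda$ has an orbit of size $2k$ unless it is fixed by one of the $k$ reflections. Each reflection fixes $p^{f/2}$ elements, so $Y_k\preceq Y$.

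Finally, suppose that all nontrivial orbits have size at least $6$. If $|H'|\ge3$, then $B_p\preceq Y$. If $|H'|=2$, then $H$ is nilpotent. Nilpotent transitive groups of degree $6$ or $7$ are cyclic, so the nontrivial orbits have size at least $8$, and $Y_4\preceq Y$.

\step{Claim 5}{We have $\mu_h(Y_k)\ge\mu_h(\cS_p)$.}

For $h\ge1$, comparing term by term gives
\begin{align*}
p^2\,\EE Y_k^{-2h}&\le\tfrac12+\tfrac12\,4^{-h}+4(p-1)16^{-h}+(p-1)(p-3)64^{-h}\\
&\le\tfrac14+\tfrac34\,p^2q_h(B_p).
\end{align*}
As $p^2q_h(F(p,e_p))>1$, the claim holds for $h\ge1$. At $h=1$ the first bound equals $(p+3)(p+9)/64$. So for $h\le1$ we have $\mu_h(Y_k)\ge\mu_1(Y_k)>8p/(p+6)$. This exceeds $4$, $5$, $6$ for $p=7$, $p=13$, $p\ge19$, respectively. These are the largest degrees of $F(7,4)$, $F(13,5)$ and $B_p$. The claim and the theorem follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
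If $G$ is nonabelian, then $|G'|\ge2$, so $\mathrm D_8\preceq G$. If $G$ is not nilpotent, then $|G'|\ge3$, so $\Sy_3\preceq G$. This proves (a) and (b). Part (d) is Theorem~\ref{t:psol} for $p=2$.

If $G$ is not supersolvable, then $\mu_h(G)\ge\mu_h(\cS_p)$ for some $p$, by Theorem~\ref{t:psuper}. For odd $p$, each $E\in\cS_p$ has $\PP(X_E\le2)\le1/9$, so $\A_4\preceq E$. Hence $\mu_h(G)\ge\mu_h(\cS_2)$ in all cases. Now $X_{\SL_2(3)}$ is a mixture of $X_{\A_4}$ and the constant $2$, and $\mu_{1/2}(\A_4)=2$. So $\mu_h(\SL_2(3))-\mu_h(\A_4)$ has the sign of $h-1/2$. This proves (c).
\end{proof}

\section{The sharp criterion for a normal Sylow subgroup}\label{s:closed}

\begin{proof}[Proof of Theorem \ref{t:closed}]
Suppose that $G$ has no normal Sylow $p$-subgroup. By Theorem~\ref{t:psol}, we may assume that $G$ is $p$-solvable. In $\overline G=G/O_p(G)$, an element of order $p$ acts nontrivially on $O_{p'}(\overline G)$. By coprime action, it normalizes but does not centralize some Sylow $r$-subgroup of $O_{p'}(\overline G)$. So $G$ has a $\{p,r\}$-subgroup that is not $r$-nilpotent. By It\^o's theorem \cite[IV.5.4]{Hu} and Lemma~\ref{l:couple}(a), we may assume that $G=R\rtimes\langle x\rangle$ is minimal non-nilpotent, with $R$ an $r$-group and $x$ a $p$-element.

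The structure of such groups is given in \cite{BER}. Both $x^p$ and $R'$ are central, and $R/R'$ is an irreducible module of order $r^f$, where $f$ is the order of $r$ modulo $p$. Either $R'=1$, or $R$ is special, $f=2m$ and $|R'|\le r^m$.

If $1\ne\lambda\in\Irr(R')$, then the form $\lambda([\cdot,\cdot])$ on $R/R'$ is invariant and nontrivial, hence nondegenerate. So a unique character of $R$ lies over $\lambda$. It has degree $r^m$, and it extends to $G$ because $G/R$ is cyclic. Therefore $X_G$ is the mixture of $X_{F(r,p)}$, with weight $1/|R'|$, and the constant $r^m$.

Since $r^f\ge Q$, we have $\Gamma_p\preceq F(r,p)$. If $R'=1$ or $r^m>p$, it follows that $\Gamma_p\preceq G$. Otherwise $r^m=p-1$, because $p$ divides $r^m+1$. Then $r=2$ and $p$ is a Fermat prime. The group $\Delta_p$ has the structure just described, with the largest possible value $|R'|=p-1$. So $X_G$ is a mixture of $X_{F(2,p)}$ and $X_{\Delta_p}$. In all cases $\mu_h(G)\ge\mu_h(\cC_p)$.

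For a Fermat prime $p$ we have $\mu_{1/2}(F(2,p))=p-1$. So $\mu_h(\Delta_p)\ge\mu_h(F(2,p))\ge\mu_h(\Gamma_p)$ for $h\ge1/2$. Together with Theorem~\ref{t:psol}(c), this proves the last assertion.
\end{proof}

\section{The Brauer character invariant}\label{s:brauer}

Put $s=2h-2\ge0$, $w=|L_p|_{p'}$ and $\beta(s)=q_{h,p'}(L_p)$. For $p=2$, $p=3$ and $p\ge5$ respectively, $\beta(s)$ equals
\[
\frac{1+2\cdot2^{-s}+4^{-s}}{15},\qquad\frac{1+2\cdot3^{-s}+4^{-s}}{20},\qquad\frac{1+3^{-s}+5^{-s}+\dots+p^{-s}}{(p^2-1)/2}.
\]
Let $e_1,\dots,e_l$ be the degrees of the irreducible projective representations of a group $T$ over $\overline\F_p$ with a given factor set. Then
\begin{equation}\label{e:proj}
l\le k_{p'}(T)\qquad\text{and}\qquad e_1+\dots+e_l\le|T|_{p'}.
\end{equation}
The first inequality holds because $l$ counts the $p$-regular classes that are regular for the factor set \cite{Ka}. For the second, the factor set splits on a Sylow $p$-subgroup, which then has a unique simple module, of dimension $1$. The induced module has dimension $|T|_{p'}$. It maps onto each simple module, and hence onto their direct sum. In particular, $k_{p'}(T)\le|T|_{p'}$.

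\begin{lemma}\label{l:brauer}
Let $S$ be a nonabelian simple group of order divisible by $p$, and let $e_1,\dots,e_l$ be as above for $T=S$. Then $\zeta:=|S|_{p'}^{-1}\sum_ie_i^{-s}\le\beta(s)$.
\end{lemma}

\begin{proof}
Put $m=|S|_{p'}$ and $\ell=k_{p'}(S)$. We have $m>|S|_p$ by \cite{KLST}. At most one $e_i$ equals $1$. If $n$ is the least $e_i>1$, then \eqref{e:proj} gives
\begin{equation}\label{e:zeta}
\zeta\le\frac{1+(\ell-1)n^{-s}}m\qquad\text{and}\qquad\zeta\le\frac1m+n^{-1-s}.
\end{equation}
Since $\beta(s)\ge1/w$, we are done whenever
\begin{equation}\label{e:few}
m\ge w\ell.
\end{equation}
We postpone the groups $\PSL_2(q)$ with $q\in\{5,7,8,9\}$ and $p\le3$ to Case~4.

\step{Case 1}{$S$ is of Lie type in characteristic $p$.}

For $S=\PSL_2(p)$, the $e_i$ are $1,3,\dots,p$ or $2,4,\dots,p-1$, and the result is clear. For the other groups $\PSL_2(q)$, we have $m/\ell\ge q-1\ge w$. The Suzuki and Ree groups, where $\ell$ is $q$ or $q^2$, satisfy \eqref{e:few}, and so does the Tits group.

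In the remaining types, let $\nu\ge3$ be the number of positive roots. In the notation of Lemma~\ref{l:simple}, $\ell\le q^r$ by Steinberg's theorem, $m>q^{\nu+r}/(2z)$ and $z\le\nu$. So \eqref{e:few} holds if $q^\nu\ge2zw$. This leaves only $\PSL_3(3)$ and $\PSU_3(3)$ for $p=3$, and $\PSL_3(4)$ and $G_2(2)'$ for $p=2$. Their pairs $(m,\ell)$ are $(208,9)$, $(224,9)$, $(315,6)$ and $(189,5)$, all of which satisfy \eqref{e:few}.

\step{Case 2}{$p\ge5$, and $S$ is not of Lie type in characteristic $p$.}

We use the theorem of Blau and Zhang \cite{BZ}, in the form \cite[Theorem~2.1]{GHT}. It shows that if $n<p$, then $|S|_p=p$, and either $n\ge p-2$ or $(p,n)\in\{(7,4),(11,7)\}$.

If $|S|_p\ge p^2$, it follows that $n\ge p$ and $m>p^2$. So
\[
\zeta\le\frac1{p^2}+\frac{p^{-s}}p\le\frac2{p^2-1}+\frac{p^{-s}}{p+1}\le\beta(s).
\]
Let $|S|_p=p$. Then $n\ge(p+1)/2$. Moreover $m\ge w$ and $(\ell-1)/m\le(p-3)/(p^2-1)$. If $S$ is not small, these two inequalities follow from Lemma~\ref{l:simple}. For $\SL_2(p-1)$ with $p\ge17$ and $\SL_2(p+1)$ with $p\ge7$, they follow from
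\[
(m,\ell)=\big((p-1)(p-2),\tfrac{p+1}2\big)\quad\text{and}\quad(m,\ell)=\big((p+1)(p+2),\tfrac{p+5}2\big).
\]
By \eqref{e:zeta} and the convexity of $t\mapsto t^{-s}$,
\[
w\zeta\le1+\frac{p-3}2\Big(\frac{p+1}2\Big)^{-s}\le1+3^{-s}+\dots+(p-2)^{-s}\le w\beta(s).
\]

\step{Case 3}{$p\le3$, and $S$ is not of Lie type in characteristic $p$.}

If $n\ge6$ and $m\ge30$, then $\zeta\le\frac1{30}+\frac16\,4^{-s}\le\frac1{20}+\frac3{20}\,4^{-s}\le\beta(s)$. If $m<30$, then $|S|<900$, so $S=\PSL_2(11)$. If $n\le5$, the tables of Hiss and Malle \cite{HM} show that $S$ is $\PSL_2(11)$, $\A_7$, $\PSL_3(4)$ or $\mathrm M_{11}$. (The group $\PSU_4(2)\cong\mathrm{PSp}_4(3)$ belongs to Case~1 for both primes.) These groups have $8$, $9$, $10$ and $10$ classes, and they satisfy \eqref{e:few}.

\step{Case 4}{$p\le3$ and $S=\PSL_2(q)$ with $q\in\{5,7,8,9\}$.}

Put $x=2^{-s}$. For $q=7,8,9$, the pairs $(m,\ell)$ are $(21,4)$, $(63,8)$, $(45,5)$ if $p=2$, and $(56,5)$, $(56,5)$, $(40,5)$ if $p=3$. So \eqref{e:zeta} gives
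\[
\zeta\le\frac{1+3x}{21}\le\frac{(1+x)^2}{15}=\beta(s)\quad(p=2),\qquad
\zeta\le\frac{1+4x}{40}\le\frac{1+3x^2}{20}\le\beta(s)\quad(p=3).
\]
For $S=\A_5$, the trivial factor set gives $\zeta=\beta(s)$. A nontrivial one exists only for $p=3$. Its degrees are $2,2,6$, and $2x+6^{-s}\le1+x^2+3^{-s}\le20\beta(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:brauer}]
Let $N\trianglelefteq G$. For $\theta\in\IBr(N)$, let $T_\theta\le G/N$ be its stabilizer, of index $j_\theta$. Clifford theory gives
\[
q_{h,p'}(G)=\frac1{|N|_{p'}}\sum_{\theta\in\IBr(N)}\theta(1)^{-s}c_\theta,\qquad
c_\theta=\frac{j_\theta^{-1-s}}{|G/N|_{p'}}\sum_ie_i^{-s},
\]
where the $e_i$ belong to a factor set of $T_\theta$. By \eqref{e:proj}, $c_\theta\le1$. Hence $q_{h,p'}(G)\le q_{h,p'}(N)$.

Suppose that $G$ is not $p$-solvable. Passing to a subnormal subgroup, we may assume that $S=G/N$ is nonabelian simple of order divisible by $p$. As $|\IBr(N)|\le|N|_{p'}$, it suffices to show that each $c_\theta\le\beta(s)$. If $j_\theta=1$, this is Lemma~\ref{l:brauer}.

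Otherwise $j_\theta\ge\max(p,5)$, so $j_\theta$ is at least every Brauer degree of $L_p$. Counting commuting pairs with $p$-regular first entry gives $k_{p'}(T_\theta)\le j_\theta k_{p'}(S)$. By Lemma~\ref{l:brauer} at $s=0$,
\[
c_\theta\le\frac{k_{p'}(S)}{|S|_{p'}}\,j_\theta^{-s}\le\beta(0)\,j_\theta^{-s}\le\beta(s).\qedhere
\]
\end{proof}

\section{Normal subgroups and quotients}\label{s:mult}

Let $h$ be a positive integer, and let $\omega=[a_1,b_1]\cdots[a_h,b_h]$ with independent uniform entries from $G$. Frobenius' formula states that $\EE\chi(\omega)=\chi(1)^{1-2h}$ for $\chi\in\Irr(G)$. Consequently $q_h(G)=\PP(\omega=1)$.

\begin{proof}[Proof of Theorem \ref{t:mult}]
Let $h$ be a positive integer, and take $\theta$, $T$, $j$ and $e$ as in Lemma~\ref{l:couple}(c). There are a finite central extension $\widetilde T$ of $T$, with kernel $Z$, and a character $\lambda\in\Irr(Z)$ such that the numbers $e$ are the degrees of the $\psi\in\Irr(\widetilde T)$ over $\lambda$. The character $\lambda^{\widetilde T}=\sum_\psi\psi(1)\psi$ vanishes off $Z$ and has absolute value $|T|$ on $Z$. Evaluating $\omega$ in $\widetilde T$, we get
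\[
\frac1{|T|}\sum_ee^{2-2h}=\frac1{|T|}\,\EE\lambda^{\widetilde T}(\omega)\le\PP(\omega\in Z)=q_h(T).
\]
A solution of $\omega=1$ in $T$ is also a solution in $G/N$, so $j^{-2h}q_h(T)\le q_h(G/N)$. Therefore $\EE X_\theta^{-2h}\le\theta(1)^{-2h}q_h(G/N)$. Averaging over $\theta$ gives $q_h(G)\le q_h(N)q_h(G/N)$.

Now let $m-1<h<m$ for a positive integer $m$. Let $G$ be the free group of class $2$ and exponent $3$ on $x_1,\dots,x_{2m+2}$, so that $G'\cong\bigwedge^2\F_3^{2m+2}$. Let $Z$ be the central subgroup generated by $[x_1,x_2]\cdots[x_{2m+1},x_{2m+2}]$. Its nontrivial elements have rank $2m+2$ as alternating tensors, so none is a product of $m$ commutators. Hence $q_i(G/Z)=q_i(G)$ for $i=1,\dots,m$. The same is trivially true for $i=0$.

All character degrees of $G$ divide $3^{m+1}$. So for real $t$, the difference $q_t(G/Z)-q_t(G)$ is a polynomial in $9^{-t}$ of degree at most $m+1$. Its constant term is $2/|G'|$, and we have found $m+1$ roots. Therefore
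\[
q_h(G/Z)-q_h(G)=\frac2{|G'|}\prod_{i=0}^m\big(1-9^{\,i-h}\big).
\]
Only the last factor is negative. Since $q_h(Z)=1$, we conclude that $q_h(G)>q_h(Z)q_h(G/Z)$.
\end{proof}

\end{document}
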